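\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\cp}{C_{\varphi}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bd}{\mathbb{D}}
\newcommand{\cd}{\overline{\mathbb{D}}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\al}{\mathcal{AL}}
\newcommand{\cm}{\mathcal{CM}}
\newcommand{\ch}{\mathcal{H}^{\eta}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\pe}{p,\eta}
\newcommand{\ql}{q,\lambda}
\renewcommand{\arraystretch}{1.35}

\begin{document}

\title[The full scale of analytic Campanato spaces]{The Full Scale of Analytic Campanato Spaces: Embeddings, Distances and Compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

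\begin{abstract}
We characterize the bounded and the compact composition operators $\al_{\pe}\to\al_{\ql}$ between analytic Campanato spaces for all $0<p,q<\infty$, $0\le\eta\le1+p$ and $0\le\lambda\le1+q$. This gives the exact range of validity of the boundedness criterion proved by Xiao and Yuan for $q=2\le p$, and of the compactness criterion conjectured by Xiao and Xu. The main tool is a Carleson embedding theorem for analytic Morrey spaces in terms of Hausdorff content. We also compute exactly the distance from a Bloch type function to $\al_{\pe}$, for all $p$ and $\eta$.
\end{abstract}
\keywords{Analytic Campanato spaces, composition operators, Hausdorff content, Aleksandrov--Clark measures}
\subjclass[2020]{Primary 47B33, 30H10, 30H30, 30H35}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\subsection{Background}\label{s11}
Let $\bd$ be the unit disk, $\bt$ its boundary, $m$ the normalized length on $\bt$, and $|I|=m(I)$. For $p\ge1$, the analytic Campanato space $\al_{\pe}$ consists of the functions $f$ in the Hardy space $H^p$ with
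$$
\sup_{I}|I|^{-\eta}\int_I|f-f_I|^p\rd m<\infty,
$$
where $I$ runs over the arcs of $\bt$ and $f_I$ is the mean of $f$ on $I$. Only $0\le\eta\le1+p$ is of interest, since larger values leave just the constants. Put
$$
\alpha=\frac{1-\eta}{p},\qquad \sigma_w(z)=\frac{w-z}{1-\bar wz},\qquad
\|f\|_{\cb_\gamma}=\sup_{z\in\bd}(1-|z|^2)^\gamma|f'(z)|,
$$
the last being the seminorm of the Bloch type space $\cb_\gamma$, and write $\|\cdot\|_p$ for the $H^p$ norm. Classical theorems (see \cite{Gia,Dur,Bae}) give the following equivalent norms.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Index & Space $\al_{\pe}$ & Norm $\|f\|_{\pe}$\\ \hline
$0\le\eta<1$ & Morrey ($H^p$ if $\eta=0$) & $\sup_{w}(1-|w|^2)^\alpha\|f\circ\sigma_w\|_p$\\ \hline
$\eta=1$ & $BMOA$ & $|f(0)|+\sup_w\|f\circ\sigma_w-f(w)\|_p$\\ \hline
$1<\eta\le1+p$ & Lipschitz of order $-\alpha$ & $|f(0)|+\|f\|_{\cb_{1+\alpha}}$\\ \hline
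\end{tabular}
\end{center}
We take this table as the definition for all $0<p<\infty$. In the first row $\|f\|_{\pe}^p$ is comparable to $\sup_I|I|^{-\eta}\int_I|f|^p\rd m$ for $f\in H^p$. In the second row all exponents $p>0$ give equivalent quasi-norms \cite{Bae}.

Let $\p$ be an analytic self-map of $\bd$ and $\cp f=f\circ\p$. Given a second space $\al_{\ql}$, set
$$
\beta=\frac{1-\lambda}{q},\qquad
R(w)=\frac{(1-|w|^2)^\beta}{(1-|\p(w)|^2)^\alpha},\qquad
\psi_w=\sigma_{\p(w)}\circ\p\circ\sigma_w .
$$
Xiao and Xu \cite{XX} proved for $p=q=2$ and $0\le\eta,\lambda<2$ that $\cp:\al_{\pe}\to\al_{\ql}$ is bounded if and only if
\begin{equation}\label{XY}
\sup_{w\in\bd}R(w)\|\psi_w\|_q<\infty.
\end{equation}
They showed that compactness amounts to \eqref{XY} together with
\begin{equation}\label{XX}
\lim_{|\p(w)|\to1}R(w)\|\psi_w\|_q=0
\end{equation}
when $\lambda=1$ or $\eta>1$, and conjectured the same for the other indices \cite[Conjecture 1]{XX}. Xiao and Yuan \cite[Theorem 1]{XY} extended the criterion \eqref{XY} to $q=2\le p$, $0<\eta,\lambda<2$. Their theorem also treats Bloch type targets and states, for $p=2$, a formula for the distance from a function in $\cb_{1+\alpha}$ to $\al_{\pe}$.

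More recently, criteria built on dyadic coverings were found by Hu and Zhou \cite{HZ} for composition operators on $Q_p$, and by Sun and Liu \cite{SL} for weighted composition-differentiation operators between the spaces $F(p,q,s)$. The latter family contains $\al_{2,\eta}$. These spaces are defined by area integrals of the derivative, whereas $\al_{\pe}$ with $\eta<1$ and $p\ne2$ is modelled on $H^p$.

\subsection{Overview}\label{s12}
We remove the restrictions on the exponents from both the composition and the distance parts of \cite[Theorem 1]{XY}, and we settle compactness in the same generality.

Dyadic arcs are half-open, and $\bt$ is one of them. The Hausdorff content $\ch(E)$ of $E\subseteq\bt$ is the infimum of $\sum|J|^\eta$ over all covers of $E$ by dyadic arcs $J$. It vanishes exactly on the sets of zero $\eta$-dimensional Hausdorff measure; for $\eta=0$ this means the empty set. The Choquet integral is $\int h\rd\ch=\int_0^\infty\ch(\{h>t\})\rd t$. For a positive measure $\nu$ on $\cd$ let
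$$
\begin{cases}
S(I)=\{r\zeta:\ \zeta\in I,\ 1-|I|\le r\le1\};\\
M\nu(\zeta)=\sup\big\{|I|^{-\eta-\alpha q}\,\nu(S(I)):\ I\ \hbox{dyadic},\ \zeta\in I\big\};\\
[\nu]=\int M\nu\rd\ch;\\
\nu^\rho=\hbox{the restriction of $\nu$ to}\ \{\rho<|z|\le1\}.
\end{cases}
$$
A measure $\nu$ on $\bd$ belongs to $\cm_\eta$ if $\|\nu\|_{\cm_\eta}=\sup_I|I|^{-\eta}\nu(S(I))$ is finite.

With $\p$ we associate the measures $\mu_w(E)=m(\{\zeta\in\bt:\p(\sigma_w(\zeta))\in E\})$ on $\cd$. For $x\in\bt$, the Aleksandrov--Clark measure $\tau_x$ is the measure on $\bt$ with Poisson integral $\Re\frac{x+\p}{x-\p}$. We denote the mass of its singular part by $\Delta_\p(x)$.

\begin{thm}\label{t1}
Let $0<p,q<\infty$, $0\le\eta\le1+p$ and $0\le\lambda\le1+q$.

{\rm(i)} Suppose $\eta<1$ and $p\le q$. If $\nu$ is a finite positive Borel measure on $\cd$ whose restriction to $\bt$ is absolutely continuous, then
$$
\ce(\nu):=\sup_{\|f\|_{\pe}\le1}\int_{\cd}|f|^q\rd\nu\approx[\nu].
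$$

{\rm(ii)} If $f\in\cb_{1+\alpha}$ and $\Omega_\e(f)=\{z\in\bd:(1-|z|^2)^{1+\alpha}|f'(z)|\ge\e\}$, then
$$
\inf_{g\in\al_{\pe}}\|f-g\|_{\cb_{1+\alpha}}
=\inf\Big\{\e>0:\ \chi_{\Omega_\e(f)}(z)(1-|z|^2)^{\eta-2}\rd A(z)\in\cm_\eta\Big\}.
$$

{\rm(iii)} Boundedness and compactness of $\cp:\al_{\pe}\to\al_{\ql}$ are characterized as follows.

\begin{center}\footnotesize\upshape
\begin{tabular}{|c|l|l|p{5.6cm}|}
\hline
 & Indices & Bounded if and only if & Compact if and only if bounded and\\ \hline
(a) & $\lambda>1$ & $\sup_wR(w)|\psi_w'(0)|<\infty$ & $R(w)|\psi_w'(0)|\to0$ as $|\p(w)|\to1$\\ \hline
(b) & $\lambda=1$ & \eqref{XY} & \eqref{XX}\\ \hline
(c) & $\lambda<1<\eta$ & always & always\\ \hline
(d) & $\lambda<1=\eta$ & always & $|\p|<1$ a.e.\ on $\bt$\\ \hline
(e) & $\eta,\lambda<1$, $q<p$ & $\sup_wR(w)<\infty$ & $R(w)\to0$ as $|w|\to1$, and\newline $|\p|<1$ a.e.\ on $\bt$\\ \hline
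(f) & $\eta,\lambda<1$, $q=p$ & $\sup_wR(w)<\infty$ & $R(w)\to0$ as $|w|\to1$, and\newline $\ch(\{\Delta_\p>0\})=0$\\ \hline
(g) & $\eta,\lambda<1$, $q>p$ & $\sup_w(1-|w|^2)^{1-\lambda}[\mu_w]<\infty$ & $\sup_w(1-|w|^2)^{1-\lambda}[\mu_w^\rho]\to0$ as $\rho\to1$\\ \hline
\end{tabular}
\end{center}

{\rm(iv)} Suppose $\lambda<2$. Condition \eqref{XY} characterizes boundedness for all indices in {\rm(a)--(f)} and for none in {\rm(g)}. Conditions \eqref{XY} and \eqref{XX} characterize compactness for all indices in {\rm(a)--(c)} and for none in {\rm(d)--(g)}.
\end{thm}

Thus the conjecture of Xiao and Xu is true when $\lambda>1$ and false in all its other cases. By row (f) and the Julia--Carath\'eodory theorem, $\cp$ is compact on $\al_{\pe}$, $0<\eta<1$, precisely when $\p$ has no finite angular derivative and $\tau_x$ is absolutely continuous for all $x$ outside a set of zero $\eta$-dimensional measure. For $\eta>0$ the Choquet integral in row (g) cannot be replaced by testing on single kernels; see Remark \ref{r1}.

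Row (a) is essentially contained in \cite[Theorem 1(iv)]{XY}. Compactness on $BMOA$ is due to Laitila, Nieminen, Saksman and Tylli \cite{LNST}, and we quote it. The Hardy space cases are classical \cite{Dur,CoM,CM}. Part (ii) goes back to Jones' theorem on the distance from a Bloch function to $BMOA$, which gives comparability of the two sides; see \cite{GZ,Zh}. Equality is stated in \cite{XY} for $p=2$, but the upper estimate there loses a constant factor. Our argument recovers the constant $1$ in that case too.

\begin{proof}[Notation]
We write $U\lesssim V$ for an inequality up to a positive constant, and $U\approx V$ if also $V\lesssim U$. Area measure $\mathrm{d}A$ is normalized, and $P_a(z)=(1-|a|^2)|1-\bar az|^{-2}$ for $z\in\cd$. For an arc $I$ with center $\zeta_I$ we put $a_I=(1-|I|)\zeta_I$. The maximal function $g^*(\zeta)=\sup\{|g(z)|:z\in\bd,\ |z-\zeta|\le20(1-|z|)\}$ satisfies $\|g^*\|_{L^p}\lesssim\|g\|_p$. Limits as $|\p(w)|\to1$ count as zero if $\|\p\|_\infty<1$.
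\end{proof}

\section{Analytic Campanato spaces in Lebesgue spaces}\label{s2}

\subsection{Kernels and localization}\label{s21}
The inequalities $|g(0)|\le\|g\|_p$ and $|g'(0)|\lesssim\|g\|_p$ give
\begin{equation}\label{growth}
\|f\|_{\cb_{1+\alpha}}\lesssim\|f\|_{\pe},\qquad\hbox{and}\qquad
(1-|w|^2)^\alpha|f(w)|\le\|f\|_{\pe}\ \ \hbox{if}\ \eta<1.
\end{equation}
Moreover,
\begin{equation}\label{osc}
(1-|w|^2)^\alpha\|f\circ\sigma_w-f(w)\|_p\lesssim\|f\|_{\pe}\quad\hbox{if}\ \eta<2.
\end{equation}
This is clear for $\eta\le1$. For $1<\eta<2$ it follows from the Lipschitz estimate and from $\int_\bt|\zeta-w|^{\eta-1}P_w\rd m\lesssim(1-|w|)^{\eta-1}$.

\begin{lem}\label{lbal}
Let $0\le\eta<1$, $\nu\in\cm_\eta$ and $V(\zeta)=\int_\bd P_a(\zeta)\rd\nu(a)$. Then
$$
\sup_{w\in\bd}(1-|w|^2)^{1-\eta}\int_\bt VP_w\rd m\lesssim\|\nu\|_{\cm_\eta}.
$$
\end{lem}

\begin{proof}
We have
$$
\int_\bt P_aP_w\rd m=\frac{1-|aw|^2}{|1-\bar aw|^2}\le\frac{2}{|1-\bar aw|}.
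$$
Also $|1-\bar aw|\ge1-|w|$ and $\nu(\{a:|1-\bar aw|\le t\})\lesssim t^\eta\|\nu\|_{\cm_\eta}$. Summing over $t=2^j(1-|w|)$, $j\ge0$, gives the result because $\eta<1$.
\end{proof}

Our test functions are
$$
k_b(z)=\frac{(1-|b|^2)^{(1+\eta)/p}}{(1-\bar bz)^{2/p}},\qquad F_b=\sigma_bk_b\qquad(b\in\bd).
$$
They tend to zero locally uniformly as $|b|\to1$, and
\begin{equation}\label{ker}
|k_b|^p=(1-|b|^2)^\eta P_b,\qquad |k_{a_I}|\approx|I|^{-\alpha}\ \hbox{on}\ S(I),\qquad
\|k_b\|_{\pe}+\|F_b\|_{\pe}\lesssim1.
\end{equation}
For $\eta<1$ the last bound is Lemma \ref{lbal} with $\nu=(1-|b|^2)^\eta\delta_b$. For $\eta\ge1$ both functions are uniformly bounded and their derivatives are $\lesssim|1-\bar bz|^{-1-\alpha}$, which suffices.

If $\eta<1$, we localize $f\in\al_{\pe}$ to an arc $I$ by
$$
f^I(z)=f(z)\Big(\frac{1-|a_I|^2}{1-\bar a_Iz}\Big)^{2/p}.
$$
Then $|f^I|\lesssim|f|$ everywhere, $|f^I|\approx|f|$ within distance $|I|$ of $S(I)$, and
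\begin{equation}\label{loc}
\|f^I\|_p^p=(1-|a_I|^2)\|f\circ\sigma_{a_I}\|_p^p\lesssim|I|^\eta\|f\|_{\pe}^p.
\end{equation}

\begin{lem}\label{lloc}
Let $0\le\eta<1$ and $p\le q$. Suppose $\nu(S(I))\le L|I|^{\eta+\alpha q}$ for all dyadic $I$. Then for every dyadic $J$,
$$
\int_{S(J)}|f|^q\rd\nu\lesssim L|J|^\eta\|f\|_{\pe}^q.
$$
\end{lem}

\begin{proof}
Let $\|f\|_{\pe}=1$ and $g=f^J$. By \eqref{loc} it is enough to show $\int|g|^q\rd\nu\lesssim L\|g\|_p^p$. Note that $\eta+\alpha q=1+\alpha(q-p)$. For $q=p$ the required bound is Carleson's theorem.

Let $q>p$, so that $\nu(\bt)=0$. For $z\in\bd$ let $I_z$ be the smallest dyadic arc with $z\in S(I_z)$; thus $|I_z|/2<1-|z|\le|I_z|$. The maximal arcs in $\{I_z:|g(z)|>t\}$ are disjoint and lie in $\{g^*>t\}$. Their lengths are $\lesssim t^{-1/\alpha}$ by \eqref{growth}. Summing the hypothesis over them gives
$$
\nu(\{|g|>t\})\lesssim L\,t^{p-q}\,m(\{g^*>t\}).
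$$
Multiply by $t^{q-1}$ and integrate.
\end{proof}

\subsection{Embedding via Hausdorff content}\label{s22}
Let $0\le\eta<1$, and let $\mathcal A$, $\mathcal C$ be families of dyadic arcs. Say that $\mathcal C$ \emph{dominates} $\mathcal A$ if each member of $\mathcal A$ lies in a member of $\mathcal C$. Then
\begin{equation}\label{dom}
\ch\Big(\bigcup\mathcal A\Big)=\inf\Big\{\sum_{J\in\mathcal C}|J|^\eta:\ \mathcal C\ \hbox{dominates}\ \mathcal A\Big\}.
\end{equation}
Indeed, take a disjoint dyadic cover of $\bigcup\mathcal A$. A maximal $I\in\mathcal A$ that lies in no covering arc is a union of covering arcs, and replacing these by $I$ does not increase the sum. We also have
\begin{equation}\label{inc}
\mathcal A_n\uparrow\mathcal A\quad\Longrightarrow\quad\ch\Big(\bigcup\mathcal A_n\Big)\uparrow\ch\Big(\bigcup\mathcal A\Big).
\end{equation}
To see this, choose $\mathcal C_n$ dominating $\mathcal A_n$ and within $1/n$ of the infimum. Along a subsequence the indicators of $\mathcal C_n$ converge to the indicator of a family $\mathcal C$. An arc has finitely many dyadic ancestors, so $\mathcal C$ dominates $\mathcal A$, and Fatou's lemma applies.

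The next theorem contains Theorem \ref{t1} (i). The duality between Choquet integrals and packing conditions behind it is due to Adams \cite{Ad}; see also \cite{DX,HZ,SL}. The selection in Step 2 is a form of Melnikov's covering argument, as used in \cite{OV}.

\begin{thm}\label{temb}
Under the assumptions of Theorem \ref{t1} {\rm(i)},
$$
\ce(\nu)\approx[\nu]\approx\int\mathcal K\nu\rd\ch,\qquad\hbox{where}\quad
\mathcal K\nu(\zeta)=\sup_{0\le r<1}(1-r)^{-\eta}\int_{\cd}|k_{r\zeta}|^q\rd\nu.
$$
The constants depend only on $p,q,\eta$.
\end{thm}

\begin{proof}
For dyadic $I$ put $c_I=|I|^{-\eta}\int|k_{a_I}|^q\rd\nu$. If $\zeta\in I$ and $|I|/2<1-r\le|I|$, then $|k_{r\zeta}|\approx|k_{a_I}|$ on $\cd$. With \eqref{ker} this gives
$$
M\nu(\zeta)\lesssim\sup_{I\ni\zeta}c_I\approx\mathcal K\nu(\zeta).
$$
Two inequalities remain.

{\it Step 1}: $\ce(\nu)\lesssim[\nu]$. Assume $0<[\nu]<\infty$. The set $O_j=\{M\nu>2^j\}$ is the union of the family $\mathcal A_j$ of dyadic arcs with $\nu(S(I))>2^j|I|^{\eta+\alpha q}$. By \eqref{dom} we can choose $\mathcal C_j$ dominating $\mathcal A_j$ with $\sum_{J\in\mathcal C_j}|J|^\eta\le2\ch(O_j)$. Put $W_j=\bigcup_{J\in\mathcal C_j}S(J)$. Since $S(I)\subseteq W_j$ for $I\in\mathcal A_j$, the restriction of $\nu$ to $\cd\setminus W_j$ satisfies the hypothesis of Lemma \ref{lloc} with $L=2^j$.

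Fix $j_0$ with $2^{j_0}<\nu(\cd)$, so that $W_{j_0}=\cd$. As $\sum_{J\in\mathcal C_j}|J|\le2\ch(O_j)\to0$, the set $\bigcap_{j\ge j_0}W_j$ is an $m$-null subset of $\bt$, and hence is $\nu$-null. For $\|f\|_{\pe}\le1$ we obtain
$$
\int|f|^q\rd\nu\le\sum_{j\ge j_0}\sum_{J\in\mathcal C_j}\int_{S(J)\setminus W_{j+1}}|f|^q\rd\nu
\lesssim\sum_j2^j\ch(O_j)\lesssim[\nu].
$$

{\it Step 2}: $\int\sup_{I\ni\zeta}c_I\rd\ch(\zeta)\lesssim\ce(\nu)$. By \eqref{inc} and monotone convergence, we may restrict the supremum to $|I|\ge2^{-n}$, provided the bound is independent of $n$. Call the restricted supremum $h_n$.

Inspect these finitely many arcs in order of nonincreasing $c_I$, accepting some of them as follows. At any stage, call a dyadic arc $J$ \emph{full} if the arcs $I\subseteq J$ accepted so far satisfy $\sum|I|^\eta\ge|J|^\eta$. The arc under inspection is accepted unless it lies in a full arc. The final family $\mathcal F$ of accepted arcs then satisfies
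\begin{equation}\label{pack}
\sum_{I\in\mathcal F,\ I\subseteq J}|I|^\eta\le2|J|^\eta\quad\hbox{for all dyadic}\ J.
\end{equation}
After its inspection every arc lies in a full arc, because an accepted arc is itself full. Consider the stage at which exactly the arcs with $c_I>t$ have been inspected. The maximal full arcs are disjoint and cover $\{h_n>t\}$, whence
$$
\ch(\{h_n>t\})\le\sum_{I\in\mathcal F,\ c_I>t}|I|^\eta.
$$
Put $G=\sum_{I\in\mathcal F}|k_{a_I}|^p$. Integrating in $t$ and using $q\ge p$, we get
$$
\int h_n\rd\ch\le\sum_{I\in\mathcal F}c_I|I|^\eta=\int\sum_{I\in\mathcal F}|k_{a_I}|^q\rd\nu\le\int G^{q/p}\rd\nu.
$$
Let $f$ be an outer function with $|f|^p=G$ on $\bt$. Since $G$ is a finite sum of moduli of zero-free functions analytic near $\cd$, the function $\log G$ is continuous and subharmonic there. Hence $G\le|f|^p$ in $\bd$. By \eqref{pack}, the measure $\sum_{I\in\mathcal F}(1-|a_I|^2)^\eta\delta_{a_I}$ has $\cm_\eta$ norm $\lesssim1$, as every arc is covered by two dyadic arcs of comparable length. Lemma \ref{lbal} gives $\|f\|_{\pe}\lesssim1$, and so $\int G^{q/p}\rd\nu\lesssim\ce(\nu)$.
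\end{proof}

\section{Approximation in Bloch type spaces}\label{s3}

If $\eta>1$, then $\al_{\pe}=\cb_{1+\alpha}$ and $(1-|z|^2)^{\eta-2}\rd A\in\cm_\eta$, so both sides in Theorem \ref{t1} (ii) vanish. In this section we therefore assume $0\le\eta\le1$, and we write $\gamma=1+\alpha$.

\subsection{Carleson conditions for level sets}\label{s31}
Let $d$ be the hyperbolic distance, $\mathrm{d}A_h=(1-|z|^2)^{-2}\rd A$, and $E^t=\{z\in\bd:d(z,E)<t\}$. Call a Borel set $E\subseteq\bd$ \emph{thin} if $\chi_E(1-|z|^2)^\eta\rd A_h\in\cm_\eta$.

\begin{lem}\label{lthin}
{\rm(i)} If $E^\delta$ is thin for some $\delta>0$, then $E^t$ is thin for all $t>0$.

{\rm(ii)} If $g\in\al_{\pe}$, then $\Omega_\e(g)$ is thin for all $\e>0$.
\end{lem}

\begin{proof}
(i) For $z\in E^t$, the set $\{w\in E^\delta:d(z,w)<t+\delta\}$ contains a hyperbolic disk of radius $\delta$. If $z\in S(I)$, its points satisfy $1-|w|\approx1-|z|$ and lie in $S(I')$ for a fixed arc $I'$ with $|I'|\lesssim|I|$. Here the constants depend on $t$ and $\delta$. By Fubini's theorem,
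$$
\int_{E^t\cap S(I)}(1-|z|^2)^\eta\rd A_h\lesssim\int_{E^\delta\cap S(I')}(1-|w|^2)^\eta\rd A_h\lesssim|I|^\eta.
$$

(ii) If $\eta=1$, the measure in question is at most $\e^{-2}|g'|^2(1-|z|^2)\rd A$, which is a Carleson measure. Let $\eta<1$, fix $I$, and put $h=g^I$. For $r\zeta\in\Omega_\e(g)\cap S(I)$, Cauchy's estimate on the disk $|z-r\zeta|\le(1-r)/2$ gives $\e(1-r)^{-\alpha}\lesssim h^*(\zeta)$. Since $1-\eta=\alpha p$,
$$
\int_{\{r:\ r\zeta\in\Omega_\e(g)\cap S(I)\}}(1-r)^{\eta-2}\rd r\lesssim\e^{-p}h^*(\zeta)^p.
$$
Integrate over $\zeta\in I$ and use \eqref{loc}.
\end{proof}

Fix an integer $N>2\gamma+2/p$. The weighted Bergman projection
$$
\Pi v(z)=(N+1)\int_\bd\frac{(1-|w|^2)^Nv(w)}{(1-\bar wz)^{N+2}}\rd A(w)
$$
reproduces $f'$ for every $f\in\cb_\gamma$.

\begin{lem}\label{lproj}
Suppose that $E^1$ is thin and that $v$ is measurable with $|v(w)|\le\chi_E(w)(1-|w|^2)^{-\gamma}$. Then $\Pi v=g'$ for some $g\in\al_{\pe}$.
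\end{lem}

\begin{proof}
For $\eta=1$ we use the following special case of \cite[Lemma 3.1.2]{X}, restated in \cite[Section 3.1]{XY}: if $|v|^2(1-|z|^2)\rd A$ is a Carleson measure, then so is $|\Pi v|^2(1-|z|^2)\rd A$. The first measure is Carleson because $E^1$ is thin. So the primitives of $\Pi v$ lie in $BMOA$.

Let $\eta<1$. The part of $v$ in $|w|\le1/2$ contributes a bounded function, so we may assume that $v$ vanishes there. A primitive of $\Pi v$ is
$$
g(z)=\int_\bd\frac{(1-|w|^2)^Nv(w)}{\bar w(1-\bar wz)^{N+1}}\rd A(w).
$$
Fix $\zeta\in\bt$ and put $u(w)=(1-|w|^2)/|1-\bar w\zeta|\le2$. As $|1-\bar w\zeta|\le2|1-r\bar w\zeta|$,
\begin{equation}\label{prim}
\sup_{0\le r<1}|g(r\zeta)|\lesssim\int_E(1-|w|^2)^{-\alpha}u(w)^{N+1}\rd A_h(w).
\end{equation}
Let $V(\zeta)=\int_{E^1}(1-|w|^2)^\eta P_w(\zeta)\rd A_h(w)$. The integrand varies by a bounded factor on hyperbolic disks of radius $1$. Hence
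$$
(1-|w|^2)^{-\alpha}u(w)^{2/p}=\big((1-|w|^2)^\eta P_w(\zeta)\big)^{1/p}\lesssim V(\zeta)^{1/p}\quad\hbox{for}\ w\in E.
$$
For $j\ge0$ consider the part of $E$ where $2^{-j}<u\le2^{1-j}$. On it $(1-|w|)^{-\alpha}\le L_j:=C2^{2j/p}V(\zeta)^{1/p}$, and it meets the circle $|w|=r$ in a set of angular measure $\lesssim2^j(1-r)$. Its contribution to \eqref{prim} is therefore at most a constant times
$$
2^{-jN}\int_{\{r:\ (1-r)^{-\alpha}\le L_j\}}(1-r)^{-\alpha-1}\rd r\lesssim2^{-j(N-2/p)}V(\zeta)^{1/p}.
$$
Summation gives $\sup_r|g(r\zeta)|^p\lesssim V(\zeta)$. By Lemma \ref{lbal}, $g\in H^p$ and $\|g\|_{\pe}<\infty$.
\end{proof}

\subsection{The exact distance}\label{s32}
The arguments of \cite{GZ,Zh,XY} cut $f'$ off by the indicator of a level set and then project. We use a slowly varying cutoff instead. It almost commutes with $\Pi$, and this yields the equality in Theorem \ref{t1} (ii).

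\begin{thm}\label{tdist}
For $f\in\cb_\gamma$ let $\e_0=\inf\{\e>0:\Omega_\e(f)\ \hbox{is thin}\}$. Then
$$
\inf_{g\in\al_{\pe}}\|f-g\|_{\cb_\gamma}=\e_0.
$$
\end{thm}

\begin{proof}
If $g\in\al_{\pe}$ and $\e>\e_1=\|f-g\|_{\cb_\gamma}$, then $\Omega_\e(f)\subseteq\Omega_{\e-\e_1}(g)$ is thin by Lemma \ref{lthin} (ii). So the distance is at least $\e_0$.

Conversely, let $\e>\e'>\e_0$ and $E=\Omega_\e(f)$. We show that the distance is at most $\e$. This is clear if $E$ is empty. By Cauchy's estimates, $(1-|z|^2)^\gamma|f'(z)|$ is Lipschitz with respect to $d$. Thus $E^\delta\subseteq\Omega_{\e'}(f)$ for small $\delta$, and all the sets $E^t$ are thin by Lemma \ref{lthin} (i). Put
$$
\omega_t(z)=\max\{0,\ 1-d(z,E)/t\}.
$$
This function vanishes off $E^t$, so Lemma \ref{lproj} provides $g_t\in\al_{\pe}$ with $g_t'=\Pi(\omega_tf')$. From $\Pi f'=f'$ we get
$$
f'(z)-g_t'(z)=(1-\omega_t(z))f'(z)+\Pi\big((\omega_t(z)-\omega_t)f'\big)(z).
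$$
Since $\omega_t=1$ on $E$ and $|\omega_t(z)-\omega_t(w)|\le d(z,w)/t$,
$$
(1-|z|^2)^\gamma|f'(z)-g_t'(z)|\le\e+\frac{N+1}{t}\|f\|_{\cb_\gamma}\int_\bd\frac{d(z,w)(1-|z|^2)^\gamma(1-|w|^2)^{N-\gamma}}{|1-\bar wz|^{N+2}}\rd A(w).
$$
The substitution $w=\sigma_z(\xi)$ turns the integral into
$$
\int_\bd\frac{d(0,\xi)(1-|\xi|^2)^{N-\gamma}}{|1-\bar z\xi|^{N+2-2\gamma}}\rd A(\xi)\lesssim\int_0^1d(0,r)(1-r)^{\gamma-1}\rd r<\infty,
$$
uniformly in $z$. Now let $t\to\infty$.
\end{proof}

\section{Compositions on the full scale}\label{s4}

Write $X=\al_{\pe}$, $Y=\al_{\ql}$ and $\p_w=\p\circ\sigma_w$. A \emph{null sequence} is a bounded sequence in $X$ that tends to zero locally uniformly. Our quasi-norms are lower semicontinuous under locally uniform convergence. So, by Montel's theorem, a bounded $\cp:X\to Y$ is compact if and only if $\|\cp f_n\|_{\ql}\to0$ for every null sequence. We recall from \cite{CoM,Dur} that $\mu_w$ is absolutely continuous on $\bt$, and that $\|f\circ\p_w\|_s^s=\int|f|^s\rd\mu_w$ for $f\in H^p$ and $s>0$, infinite values being allowed.

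\subsection{Splitting inequality and essential norms}\label{s41}
For $s=2$ the first inequality below is due to Laitila \cite[Proposition 2.3]{L}. For $s>2$ it was proved in \cite{XY} with the larger factor $\|\psi\|_s^{2/s}$. The choice $g(z)=z$ shows that the factor $\|\psi\|_s$ is optimal.

\begin{lem}\label{lsplit}
Let $0<s<\infty$, and let $\psi$ be an analytic self-map of $\bd$ with $\psi(0)=0$.

{\rm(i)} $\|g\circ\psi\|_s\lesssim\|g\|_s\|\psi\|_s$ for all $g\in H^s$ with $g(0)=0$.

{\rm(ii)} $\|\psi\|_s\lesssim\|\psi(1-\bar b\psi)^{2/p}\|_s$ for all $b\in\bd$.

\noindent The constants depend only on $s$ and $p$.
\end{lem}

\begin{proof}
(i) Let $\|g\|_s=1$. Then $|g|^s$ is majorized by the Poisson integral of its boundary values, which has the form $1+2\Re\sum_{j\ge1}c_jz^j$ with $|c_j|\le1$. Fix an integer $n\ge s$ and put $h(z)=2\Re\sum_{j\ge n}c_jz^j$. For $|z|\ge1/2$ we have $|g|^s\le h+2n$. For $|z|<1/2$ we have $|g(z)|\lesssim|z|$ and $|h(z)|\le4|z|^s$. Hence
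$$
|g(z)|^s\le h(z)+C_s|z|^s\quad\hbox{for all}\ z\in\bd.
$$
Compose with $\psi$ and average over circles centered at $0$. The harmonic function $h\circ\psi$ has mean zero, and (i) follows.

(ii) The function $e_\delta(z)=\delta/(1+\delta-z)$ satisfies $|e_\delta(z)|\ge1/2$ when $|1-z|\le\delta$. Therefore
$$
|\psi|^s\le\delta^{-2s/p}\big|\psi(1-\bar b\psi)^{2/p}\big|^s+2^s|\psi\,e_\delta(\bar b\psi)|^s.
$$
By (i) with $g(z)=ze_\delta(\bar bz)$, the last term has integral $\lesssim\|e_\delta\|_s^s\|\psi\|_s^s$. As $\|e_\delta\|_s\to0$ when $\delta\to0$, it can be absorbed into the left side.
\end{proof}

Let $\|\cp\|_e$ be the distance from $\cp$ to the compact operators.

\begin{lem}\label{ltail}
If $\eta,\lambda<1$ and $\cp:X\to Y$ is bounded, then
$$
\|\cp\|_e^q\approx L:=\lim_{\rho\to1}\sup_{w\in\bd}(1-|w|^2)^{1-\lambda}\ce(\mu_w^\rho).
$$
\end{lem}

\begin{proof}
The dilation $D_rf(z)=f(rz)$, $0<r<1$, is compact on $X$. It is a contraction, because $|f(r\zeta)|^p\le\int_\bt|f(\xi\zeta)|^pP_r(\xi)\rd m(\xi)$ and the norm is rotation invariant. For $\|f\|_{\pe}\le1$ it follows that
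$$
\|\cp(f-D_rf)\|_{\ql}^q\lesssim\sup_{|z|\le\rho}|f-D_rf|^q+\sup_w(1-|w|^2)^{1-\lambda}\ce(\mu_w^\rho).
$$
The first term on the right tends to zero as $r\to1$, uniformly in $f$. Thus $\|\cp\|_e^q\lesssim L$.

Next let $\rho_n=2^{-1/n}$. Choose $w_n$ and $f_n$ with $\|f_n\|_{\pe}\le1$ and $(1-|w_n|^2)^{1-\lambda}\int|f_n|^q\rd\mu_{w_n}^{\rho_n}\ge L/2$. Then $g_n=z^nf_n$ is a null sequence in the unit ball, and $\|\cp g_n\|_{\ql}^q\ge2^{-q-1}L$. Given a compact $K:X\to Y$, pass to a subsequence on which $Kg_n$ converges. Lower semicontinuity gives
$$
\|\cp g_n\|_{\ql}\le\liminf_{j\to\infty}\|\cp(g_n-g_j)\|_{\ql}\lesssim\|\cp-K\|+o(1)\quad\hbox{as}\ n\to\infty.
$$
Hence $L\lesssim\|\cp\|_e^q$.
\end{proof}

Cima and Matheson \cite{CM} proved that $\|\cp\|_e^2=\sup\Delta_\p$ on $H^2$. Their computation, recalled in \eqref{clark} below, combines with Section \ref{s2} to give a Morrey space version.

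\begin{thm}\label{tclark}
For $0<p<\infty$ and $0\le\eta<1$, the operator $\cp:\al_{\pe}\to H^p$ satisfies
$$
\|\cp\|_e^p\approx\int\Delta_\p\rd\ch.
$$
In particular, it is compact if and only if $\ch(\{\Delta_\p>0\})=0$.
\end{thm}

\begin{proof}
Here $q=p$ and $\lambda=0$, and $\cp$ is bounded by Littlewood's theorem. Put $\mu=\mu_0$. Since $(1-|w|^2)\mu_w\le4\mu$, Lemma \ref{ltail} gives $\|\cp\|_e^p\approx\lim_{\rho\to1}\ce(\mu^\rho)$.

Subtracting the absolutely continuous mass of $\tau_x$ from its total mass, we have
$$
\Delta_\p(x)=\frac{1-|\p(0)|^2}{|1-\bar x\p(0)|^2}-\int_\bd\frac{1-|z|^2}{|1-\bar xz|^2}\rd\mu(z).
$$
So $\Delta_\p$ is bounded, and it is upper semicontinuous by Fatou's lemma. The function $(1-|az|^2)|1-\bar az|^{-2}$ is harmonic in $z$, whence
$$
U(a):=\int_{\cd}P_a\rd\mu=\frac{1-|a\p(0)|^2}{|1-\bar a\p(0)|^2}-|a|^2\int_\bd\frac{1-|z|^2}{|1-\bar az|^2}\rd\mu(z).
$$
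Fatou's lemma and dominated convergence, respectively, now show that
\begin{equation}\label{clark}
\limsup_{a\to x}U(a)\le\Delta_\p(x)=\lim_{r\to1}U(rx)\quad\hbox{for all}\ x\in\bt.
\end{equation}
We have $(1-r)^{-\eta}|k_{rx}|^p\ge P_{rx}$, and $P_{rx}\to0$ uniformly on $|z|\le\rho$. Hence $\mathcal K\mu^\rho\ge\Delta_\p$ for every $\rho$, and Theorem \ref{temb} gives the lower estimate.

For the upper estimate fix $\e>0$. The sets $Z_j=\{\Delta_\p\ge2^j\e\}$, $j\ge0$, are compact. Let $Z_n$ be the first empty one. For $j<n$ take a nearly optimal dyadic cover of $Z_j$ and add to each arc its two neighbors of equal length. This gives a family $\mathcal C_j$ with
$$
\sum_{J\in\mathcal C_j}|J|^\eta\le3\ch(Z_j)+4^{-j}
$$
such that $W_j=\bigcup_{J\in\mathcal C_j}S(J)$ is a neighborhood of $Z_j$ in $\cd$. Put $W_n=\emptyset$.

There is a dyadic length $\delta$ such that $U(a_I)<2^j\e$ whenever $0\le j\le n$, $|I|\le\delta$ and $S(I)\not\subseteq W_j$. Otherwise \eqref{clark} would produce a point of some $Z_j$ in the closure of $\cd\setminus W_j$. Since $\mu(S(I))\lesssim|I|U(a_I)$, we find for $\rho\ge1-\delta$ that
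$$
\mu^\rho(S(I)\setminus W_j)\lesssim2^j\e|I|\quad\hbox{for all dyadic}\ I.
$$
Here an arc longer than $\delta$ is first divided into arcs of length $\delta$. The sets $\cd\setminus W_0$ and $S(J)\setminus W_{j+1}$, with $J\in\mathcal C_j$ and $j<n$, cover $\cd$. Applying Lemma \ref{lloc} to each, we obtain
$$
\ce(\mu^\rho)\lesssim\e+\sum_{0\le j<n}2^j\e\big(\ch(Z_j)+4^{-j}\big)\lesssim\e+\int\Delta_\p\rd\ch.
$$
As $\e$ is arbitrary, the estimate is proved. The last assertion follows from the countable subadditivity of $\ch$.
\end{proof}

\subsection{Bounded and compact actions}\label{s42}
Let $b=\p(w)$, and note that $|\psi_w'(0)|=(1-|w|^2)|\p'(w)|/(1-|b|^2)$. Direct computation gives
$$
k_b(b)=(1-|b|^2)^{-\alpha},\qquad F_b\circ\p_w=(1-|b|^2)^{-\alpha}\psi_w(1-\bar b\psi_w)^{2/p}.
$$
Applying \eqref{growth} and \eqref{osc} in $Y$, together with Lemma \ref{lsplit} (ii), we obtain
\begin{equation}\label{test}
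\begin{cases}
R(w)|\psi_w'(0)|\lesssim\|\cp F_b\|_{\ql}&\hbox{for all}\ \lambda;\\
R(w)\|\psi_w\|_q\lesssim\|\cp F_b\|_{\ql}&\hbox{for}\ \lambda<2;\\
R(w)\le\|\cp k_b\|_{\ql}&\hbox{for}\ \lambda<1.
\end{cases}
\end{equation}
By \eqref{ker}, the left sides are bounded if $\cp$ is bounded. They tend to zero as $|\p(w)|\to1$ if $\cp$ is compact.

\begin{proof}[Proof of Theorem \ref{t1} {\rm(iii)}]
{\it Case 1}: $\lambda>1$. Necessity comes from \eqref{test}. For sufficiency, write
$$
(1-|w|^2)^{1+\beta}|(f\circ\p)'(w)|=R(w)|\psi_w'(0)|\cdot(1-|b|^2)^{1+\alpha}|f'(b)|.
$$
The last factor is $\lesssim\|f\|_{\pe}$. Along a null sequence it tends to zero uniformly for $|b|\le r<1$. This proves row (a).

{\it Case 2}: $\lambda\le1<\eta$. By the Arzel\`a--Ascoli theorem $X$ embeds compactly into $H^\infty$, and $H^\infty\subseteq Y$. So $\cp$ is compact. Conditions \eqref{XY} and \eqref{XX} hold automatically, since $\alpha<0\le\beta$. This proves row (c), and row (b) for $\eta>1$.

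{\it Case 3}: $\eta\le1=\lambda$. Necessity again comes from \eqref{test}. Let $s=\min\{p,q\}$. Since $f\circ\p_w-f(b)=(f\circ\sigma_b-f(b))\circ\psi_w$, Lemma \ref{lsplit} (i) and \eqref{osc} give
\begin{equation}\label{bmo}
\|f\circ\p_w-f(b)\|_s\lesssim R(w)\|\psi_w\|_q\|f\|_{\pe}.
\end{equation}
The $BMOA$ norm may be computed with the exponent $s$, so \eqref{XY} implies boundedness.

For $\eta=1$, it is proved in \cite{LNST} that $\cp$ is compact on $BMOA$ if and only if $\|\psi_w\|_2\to0$ as $|\p(w)|\to1$. This is \eqref{XX}, because $|\psi_w|\le1$.

Let $\eta<1$, assume \eqref{XY} and \eqref{XX}, and let $(f_n)$ be a null sequence. By \eqref{bmo} it suffices to show, for each $r<1$, that $\|f_n\circ\p_w\|_s\to0$ uniformly for $|\p(w)|\le r$. For such $w$, boundedness into $BMOA$ gives
$$
\int|f|^t\rd\mu_w\le C_{r,t}\|f\|_{\pe}^t\quad\hbox{for every}\ 0<t<\infty.
$$
With $f=k_{a_I}$ and $t=2/\alpha$ this yields $\mu_w(S(I))\lesssim|I|^2$. Summing over the dyadic arcs of length $\delta$ gives $\mu_w(\{|z|\ge1-\delta\})\lesssim\delta$. The Cauchy--Schwarz inequality and the case $t=2s$ now give
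$$
\|f_n\circ\p_w\|_s^s\le\sup_{|z|\le1-\delta}|f_n(z)|^s+C\delta^{1/2},
$$
with $C$ independent of $n$, $w$ and $\delta$. This completes row (b).

{\it Case 4}: rows (d), (e) and (f). By subordination, $\|f\circ\p_w\|_t\le\|f\circ\sigma_b\|_t$. Hence
\begin{equation}\label{sub}
(1-|w|^2)^\beta\|f\circ\p_w\|_t\lesssim\|f\|_{\pe}\times
\begin{cases}
R(w)&\hbox{if}\ \eta<1,\ t\le p;\\
(1-|w|^2)^\beta\log\frac{e}{1-|\p(w)|}&\hbox{if}\ \eta=1,\ t<\infty.
\end{cases}
\end{equation}
The second factor tends to zero as $|w|\to1$, by Schwarz's lemma. Together with \eqref{test}, the case $t=q$ settles boundedness.

Suppose that $\cp$ is compact. The null sequence $(z^n)$ shows that $|\p|<1$ a.e. By \eqref{test}, $R(w)\to0$ as $|\p(w)|\to1$. Since $\beta>0$, it follows that $R(w)\to0$ as $|w|\to1$. In row (f), $\cp$ is also compact into $H^p$, so $\ch(\{\Delta_\p>0\})=0$ by Theorem \ref{tclark}.

Conversely, assume the listed conditions and let $(f_n)$ be a null sequence. By \eqref{sub}, $(1-|w|^2)^\beta\|f_n\circ\p_w\|_q$ is small for $|w|$ near $1$, uniformly in $n$. For $w$ in a compact set it is $\lesssim\|f_n\circ\p\|_q$. So we need only $\|f_n\circ\p\|_q\to0$. In row (f) this is Theorem \ref{tclark}. In rows (d) and (e), the functions $f_n\circ\p$ tend to zero a.e.\ on $\bt$, and by \eqref{sub} they are bounded in $L^t$ for some $t>q$. Hence they tend to zero in $L^q$.

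{\it Case 5}: row (g). By definition $\|\cp\|^q=\sup_w(1-|w|^2)^{1-\lambda}\ce(\mu_w)$. Theorem \ref{temb} and, for bounded $\cp$, Lemma \ref{ltail} give
$$
\|\cp\|^q\approx\sup_w(1-|w|^2)^{1-\lambda}[\mu_w],\qquad
\|\cp\|_e^q\approx\lim_{\rho\to1}\sup_w(1-|w|^2)^{1-\lambda}[\mu_w^\rho].
$$
This finishes the table.
\end{proof}

\subsection{The range of the M\"obius criteria}\label{s43}
Inner functions whose modulus approaches $1$ very slowly are well known; see for instance \cite{AAN}. An explicit one is
$$
B(z)=\exp\Big(-\sum_{n\ge1}\frac1{n^2}\,\frac{1+z^{2^n}}{1-z^{2^n}}\Big).
$$
It is inner because the sum is the Herglotz integral of a finite, purely atomic measure. All terms of the sum have positive real part. Keeping only the first term with $2^n(1-|z|)\ge1$, we find
\begin{equation}\label{slow}
1-|B(z)|\gtrsim\Big(\log\frac{e}{1-|z|}\Big)^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1} {\rm(iv)}]
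By \eqref{test}, boundedness implies \eqref{XY} and compactness implies \eqref{XX}. Since $|\psi_w'(0)|\lesssim\|\psi_w\|_q$, the table gives both converses in rows (a)--(c). In row (d) boundedness is automatic. In rows (e) and (f), condition \eqref{XY} implies
$$
\big|\nabla(1-|\p(w)|^2)^{-\alpha}\big|\lesssim\frac{R(w)|\psi_w'(0)|}{(1-|w|^2)^{1+\beta}}\lesssim(1-|w|^2)^{-1-\beta}.
$$
Integration along radii shows that $R$ is bounded, so $\cp$ is bounded.

Now take $\p=B$, with any indices in (d)--(g). By \eqref{slow}, $R(w)\to0$ as $|w|\to1$, so \eqref{XY} and \eqref{XX} hold. But $\|B^n\|_q=1$ for all $n$, so $C_B$ is not compact. The measure $\mu_0=P_{B(0)}\rd m$ is comparable to $m$. In row (g) we have $\eta+\alpha q>1$, so $M\mu_0\equiv\infty$ and $C_B$ is not even bounded.
\end{proof}

\begin{rem}\label{r1}\upshape
(i) For all indices in row (g) with $\eta>0$, there is a symbol $\p$ such that $\sup_b\|\cp k_b\|_{\ql}<\infty$ although $\cp:X\to Y$ is unbounded. Take
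$$
\p=\phi\circ B,\qquad\phi(z)=1-(1-z)^\theta,\qquad\theta=\min\{1,1/(\alpha q)\}.
$$
The operator $C_\phi:H^{1/\alpha}\to H^q$ is bounded. This is trivial if $\theta=1$. If $\theta<1$, the Taylor coefficients of $\phi$ of positive order are positive with sum $1$, and $|\arg(1-\phi)|\le\theta\pi/2$. So $1-|\phi(z)|\approx|1-z|^\theta$, and $m(\{\phi\in S(I)\})\lesssim|I|^{\alpha q}$. Since $q>1/\alpha$, this is the condition for boundedness in Duren's theorem \cite[Theorem 9.4]{Dur}. By subordination,
$$
\|f\circ\p_w\|_q^q\lesssim(1-|B(w)|)^{-1}\|f\|_{1/\alpha}^q.
$$
Thus $\cp:H^{1/\alpha}\to Y$ is bounded by \eqref{slow}, and $\sup_b\|k_b\|_{1/\alpha}<\infty$.

If $\theta=1$, then $\p=B$ and we have seen that $\cp$ is unbounded on $X$. If $\theta<1$, the function $f(z)=(1-z)^{-\alpha}$ lies in $X$ because $\eta>0$. But $f\circ\p=(1-B)^{-1/q}$ is not in $H^q$, since $B$ is inner.

(ii) Every compact set $Z\subseteq\bt$ occurs as $\{\Delta_\p>0\}$. Choose a smooth $h:\bt\to[0,1/2]$ with zero set $Z$, and let $\phi$ map $\bd$ conformally onto $\{r\zeta:0\le r<1-h(\zeta)\}$. By Kellogg's theorem, $\phi$ has a finite angular derivative at the preimage of each $x\in Z$, so $\tau_x$ has an atom. For $x\notin Z$ the function $(x+\phi)/(x-\phi)$ is bounded. Hence $\{\Delta_\phi>0\}=Z$.

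Passing to $\p=\phi\circ B$ changes $\mu_0$ by a factor bounded above and below, so $\{\Delta_\p>0\}=Z$ by \eqref{clark}. Also $1-|\p|\gtrsim1-|B|$. By \eqref{slow} and row (f), $\cp$ is compact on $\al_{\pe}$, $0\le\eta<1$, exactly when $Z$ has zero $\eta$-dimensional Hausdorff measure. So the class of compact symbols on $\al_{\pe}$ does not depend on $p$, and it increases strictly with $\eta\in[0,1)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, \emph{A note on Choquet integrals with respect to Hausdorff capacity}, in: Function Spaces and Applications, Lecture Notes in Math. 1302, Springer, 1988, 115--124.

\bibitem{AAN} A. B. Aleksandrov, J. M. Anderson and A. Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. 79 (1999), 318--352.

\bibitem{Bae} A. Baernstein II, \emph{Analytic functions of bounded mean oscillation}, in: Aspects of Contemporary Complex Analysis, Academic Press, 1980, 3--36.

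\bibitem{CM} J. A. Cima and A. L. Matheson, \emph{Essential norms of composition operators and Aleksandrov measures}, Pacific J. Math. 179 (1997), 59--64.

\bibitem{CoM} C. C. Cowen and B. D. MacCluer, \emph{Composition Operators on Spaces of Analytic Functions}, CRC Press, 1995.

\bibitem{DX} G. Dafni and J. Xiao, \emph{Some new tent spaces and duality theorems for fractional Carleson measures and $Q_\alpha(\mathbb R^n)$}, J. Funct. Anal. 208 (2004), 377--422.

\bibitem{Dur} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{GZ} P. G. Ghatage and D. Zheng, \emph{Analytic functions of bounded mean oscillation and the Bloch space}, Integral Equations Operator Theory 17 (1993), 501--515.

\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{HZ} B. Hu and X. Zhou, \emph{A non-testing characterization of bounded and compact composition operators on $\mathcal Q_p$ spaces}, arXiv:2606.08907.

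\bibitem{L} J. Laitila, \emph{Weighted composition operators on BMOA}, Comput. Methods Funct. Theory 9 (2009), 27--46.

\bibitem{LNST} J. Laitila, P. J. Nieminen, E. Saksman and H.-O. Tylli, \emph{Compact and weakly compact composition operators on BMOA}, Complex Anal. Oper. Theory 7 (2013), 163--181.

\bibitem{OV} J. Orobitg and J. Verdera, \emph{Choquet integrals, Hausdorff content and the Hardy--Littlewood maximal operator}, Bull. London Math. Soc. 30 (1998), 145--150.

\bibitem{SL} J. Sun and J. Liu, \emph{Weighted composition--differentiation operators on mixed-norm, derivative Hardy and $F(p,q,s)$ spaces}, arXiv:2610.19658.

\bibitem{X} J. Xiao, \emph{Geometric $Q_p$ Functions}, Birkh\"auser, 2006.

\bibitem{XX} J. Xiao and W. Xu, \emph{Composition operators between analytic Campanato spaces}, J. Geom. Anal. 24 (2014), 649--666. Cited from arXiv:1207.5784.

\bibitem{XY} J. Xiao and C. Yuan, \emph{Analytic Campanato spaces and their compositions}, Indiana Univ. Math. J. 64 (2015), 1001--1025. Cited from arXiv:1303.5032.

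\bibitem{Zh} R. Zhao, \emph{Distances from Bloch functions to some M\"obius invariant spaces}, Ann. Acad. Sci. Fenn. Math. 33 (2008), 303--313.

\end{thebibliography}

\end{document}
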